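# Rotational invariance of nearby eigenstates in generic local quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foini and Kurchan proposed that, between nearby eigenstates of an ergodic system, an off-diagonal element of an observable is distributed like half the difference of two diagonal ones. They derived this relation for invariant matrix ensembles and checked it numerically in quantum models. We prove it for local many-body Hamiltonians in the limit of small energy difference. For almost every chain of sufficient finite range, of any length, subject to a local random perturbation, the whole $k\times k$ block of any observable on a cluster of close levels is rotationally invariant, up to an error linear in the width of the cluster. To the same accuracy, the block is independent of the spacings, which repel with Dyson's exponent. No chaos assumption is needed. The main step is to show that locality does not spoil the von Neumann–Wigner counting of degeneracies. The limit is taken at fixed system size.

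---

*Introduction.* The Eigenstate Thermalization Hypothesis (ETH) accounts for the equilibration of isolated quantum systems by treating the elements $A_{ij}$ of an observable in the energy basis as random variables [1–3]. Its usual justification, due to Deutsch, is that a small perturbation mixes eigenvectors of close energies. Foini and Kurchan [4] turned this idea into a symmetry. The block $\hat A$ of an observable on a few nearby levels should satisfy

$$P(\hat A)=P(T^\dagger \hat A T) \tag{1}$$

for all orthogonal or unitary $T$. It follows that

$$A_-\equiv \tfrac12(A_{ii}-A_{jj})\quad\text{and}\quad \mathrm{Re}\,A_{ij}\quad\text{have the same distribution,} \tag{2}$$

whether or not this distribution is Gaussian. In Ref. [4], Eqs. (1) and (2) are proved when the entire matrix ensemble is invariant. For a fixed local Hamiltonian with local random perturbations, they are a hypothesis.

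Local rotational invariance has since become the starting postulate for refinements of ETH [5–7], and it has received further numerical support [8]. Rigorous results on eigenvector statistics are available when the Hamiltonian contains a mean-field random matrix [9–11]. They reach typical level spacings, but the randomness they require is not local. To our knowledge, Eq. (2) has not been proved for a general class of local many-body Hamiltonians in any regime.

Here we prove Eqs. (1) and (2) for such a class, when the energy differences are small. Small gaps arise near degeneracies. If a degeneracy is lifted to first order in all directions, as in the counting of von Neumann and Wigner [12], the levels form a cone. Such cones are the classical explanation of level repulsion [13], and we shall see that they also produce Eq. (1).

The difficulty is to show that *all* degeneracies are of this kind. This is Arnold's transversality hypothesis [14]. It is standard for generic families of arbitrary matrices [15]. A local Hamiltonian, however, has only $O(L)$ couplings for exponentially many levels, and it can have degenerate states that no local operator distinguishes. Generic local Hamiltonians are known to have non-degenerate levels and gaps [16,17], and the crossings of two coupled spins have been classified [18]. These results do not determine the form of the crossings of a long chain. We establish transversality for every length and every multiplicity.

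*Ensembles of Hamiltonians.* Consider a chain of $L$ sites with $q$ states each, except that the last site may have any dimension. Matrices "of the class" are real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$).

Let $\mathcal L_L$ be the real span of the operators of the class that act on two neighbouring sites. For $L=1$, it consists of all matrices of the class. Let $\mathcal M$ be any real linear space of matrices of the class that contains $\mathcal L_L$. This freedom allows for periodic boundaries, longer ranges, and boxes in higher dimension. Following Refs. [1,4], we take

$$H(x)=H_0+\sum_{a=1}^m x_aV_a ,\qquad H_0,V_a\in\mathcal M, \tag{3}$$

where $H_0$ and the $V_a$ are fixed, and $x\in\mathbb R^m$ has a Lipschitz probability density $p$.

Choose $k\ge2$ consecutive levels $e_i\le\dots\le e_{i+k-1}$. Subtracting their mean gives $\xi=(\xi_1,\dots,\xi_k)$, and $w=\xi_k-\xi_1$ is the width of the cluster. The $k$ eigenvectors, with independent uniform signs or phases, are the columns of a matrix $\Psi$, so that $\hat A=\Psi^\dagger A\Psi$.

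We say that the cluster *can close* if two conditions hold:

- $w(x)=0$ at some point where $p(x)>0$;
- the set $\{x\in\operatorname{supp}p: w(x)\le w_0\}$ is bounded for some $w_0>0$.

The first ensures that small gaps occur. The second is automatic if $p$ has compact support. Both are verified in examples below.

**Theorem.** *Let $q\ge 2m+2$. For every $L$ and all $V_1,\dots,V_m\in\mathcal M$, Lebesgue-almost every $H_0\in\mathcal M$ has the following properties.*

*(i) For every $x\in\mathbb R^m$ and every eigenspace of $H(x)$, of dimension $n$, the compressions of $1,V_1,\dots,V_m$ to that eigenspace span all $n\times n$ matrices of the class.*

*(ii) For every $p$ and every cluster that can close, there are a constant $Z>0$ and a probability measure $\mu$ on pairs $(x,\Psi)$ such that, as $w\to0$,*

$$P(\xi)=Z\prod_{a<b}(\xi_b-\xi_a)^\beta\,[1+O(w)], \tag{4}$$

$$\mathbb E[F(x,\Psi)\,|\,\xi]=\int F\,d\mu+O(w). \tag{5}$$

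*The measure $\mu$ is invariant under $\Psi\to\Psi T$, for all $T\in O(k)$ if $\beta=1$ and all $T\in U(k)$ if $\beta=2$. The error is uniform over functions $F$ with $|F|\le1$ and Lipschitz constant at most one.*

The constants may depend on the ensemble, and in particular on $L$. Equation (5) contains Eq. (1), jointly for any number of observables. Since $\mu$ does not depend on $\xi$, it also says that matrix elements and spacings become independent.

For $k=2$ and $j=i+1$, the matrix $T=(\sigma^x+\sigma^z)/\sqrt2$ exchanges $A_-$ with $\mathrm{Re}\,A_{ij}$. Hence, for every observable $A$, every $f$ with Lipschitz constant one, and small $w$,

$$\big|\,\mathbb E[f(A_-)\,|\,w]-\mathbb E[f(\mathrm{Re}\,A_{ij})\,|\,w]\,\big|\le C\,\|A\|\,w . \tag{6}$$

This is relation (2) with an error bound. For $\beta=2$ the same holds for $\mathrm{Im}\,A_{ij}$.

*From cones to rotational invariance.* We first deduce (ii) from (i).

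Let $x_0\in\operatorname{supp}p$ satisfy $w(x_0)=0$. At $x_0$ the cluster belongs to an eigenvalue of some multiplicity $n\ge k$. Let the columns of $\Phi_0$ be an orthonormal basis of its eigenspace. Near $x_0$, the spectral projector $\Pi(x)$ on these $n$ levels is smooth, and so is the orthonormal frame

$$\Phi(x)=\Pi(x)\Phi_0\,[\Phi_0^\dagger\Pi(x)\Phi_0]^{-1/2}.$$

Let $h(x)$ be the traceless part of $\Phi^\dagger H\Phi$, the usual effective Hamiltonian [15]. Because $\Phi^\dagger\Phi=1$ and the columns of $\Phi_0$ have the same energy, $\partial_ah(x_0)$ is the traceless part of $\Phi_0^\dagger V_a\Phi_0$. By (i), these derivatives span all traceless matrices of the class. We can therefore complete $h$ to local coordinates $(h,y)$.

The zeros of $w$ in $\operatorname{supp}p$ form a compact set. Cover it by finitely many such charts, and choose smooth cutoffs $\chi\ge0$, compactly supported in the charts, whose sum is one near this set. By compactness, the sum is one at all points of $\operatorname{supp}p$ where $w$ is small enough. In each chart

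$$\chi(x)\,p(x)\,dx=r(h,y)\,dh\,dy,$$

where $r$, extended by zero, is Lipschitz with compact support.

Now diagonalize $h=U\Lambda U^\dagger$, with $\Lambda$ ordered and traceless. The standard change of variables [19] gives

$$dh=c_n\prod_{a<b}(\Lambda_b-\Lambda_a)^\beta\,d\Lambda\,dU,$$

where the Haar measure $dU$ includes the random signs or phases. Write $\Lambda=\Lambda_0+\xi$, where $\Lambda_0$ is obtained by replacing the $k$ entries of the cluster by their mean. Absorb the constant Jacobian into $c_n$. For ordered $\xi$, the product above, together with the ordering constraint on $\Lambda$, equals

$$\prod_{a<b}(\xi_b-\xi_a)^\beta\;Q(\Lambda_0,\xi),\qquad Q={\prod_{a<b}}'\max(\Lambda_b-\Lambda_a,0)^\beta .$$

The prime excludes pairs with both indices in the cluster. The function $Q$ is Lipschitz on bounded sets.

Let $U_c$ denote the $k$ columns of $U$ that belong to the cluster, so that $\Psi=\Phi U_c$. We obtain

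$$P(\xi)\,\mathbb E[F\,|\,\xi]=\prod_{a<b}(\xi_b-\xi_a)^\beta\;I_F(\xi), \tag{7}$$

$$I_F(\xi)=\sum_{\rm charts}c_n\!\int\! d\Lambda_0\,dU\,dy\;Q(\Lambda_0,\xi)\,r(h,y)\,F\big(x(h,y),\Phi(h,y)U_c\big), \tag{8}$$

with $h=U(\Lambda_0+\xi)U^\dagger$. Three properties of this integral complete the argument.

First, the integrand has bounded support and is Lipschitz in $\xi$, uniformly in $F$. Thus $I_F(\xi)=I_F(0)+O(w)$.

Second, $Z\equiv I_1(0)$ is positive. Indeed, a zero of $w$ with $p>0$ gives a point where $\xi=0$ and $r>0$ in some chart. Arbitrarily close to it there is an open set of $(\Lambda_0,U,y)$ on which both $r$ and $Q(\Lambda_0,0)$ are positive.

Third, at $\xi=0$ the substitution $U_c\to U_cT$ leaves both $h$ and $dU$ unchanged, because $\Lambda_0$ is constant on the cluster. The measure defined by $\int F\,d\mu=I_F(0)/Z$ is therefore invariant.

Setting $F=1$ in (7) gives (4), and the ratio $I_F/I_1$ gives (5). We did not have to assume that the cluster stays away from the other levels.

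*Results for any length.* It remains to prove (i). The obstruction is an operator that lives on an eigenspace and is invisible to local measurements. We show that the existence of such an operator requires tuning many couplings, however long the chain is.

We pass to complex couplings. The space $\mathcal L_L^{\mathbb C}$ is spanned by two-site terms that are arbitrary complex matrices ($\beta=2$) or complex symmetric matrices ($\beta=1$). Let $\rho(X)$ be the partial trace of $X$ over all sites but the first, and define

$$\Sigma_L=\{K\in\mathcal L_L^{\mathbb C}:\ KX=XK=0\text{ and }\rho(X)=0\text{ for some }X\ne0\}. \tag{9}$$

Here $X$ is an arbitrary complex matrix for both values of $\beta$. The energy has been absorbed into $K$. The set $\Sigma_L$ is a closed algebraic cone, since it is where the map $X\mapsto(KX,XK)$ on $\ker\rho$ fails to be injective.

**Lemma.** *For every $L$, $\operatorname{codim}\Sigma_L\ge(q+1)/2$.*

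We use three standard facts on complex varieties [20].

(a) If irreducible varieties $Y,Y'\subset\mathbb C^r$ meet, then $\dim(Y\cap Y')\ge\dim Y+\dim Y'-r$.

(b) A nonempty Zariski-open subset of an irreducible variety is dense in the ordinary topology.

(c) For a polynomial map on a constructible set, the image has dimension at most that of the set. The set has dimension at most that of the image plus the largest dimension of a fibre.

Every component of a closed algebraic cone $Y$ contains the origin. Thus (a) gives, for any linear subspace $W$,

$$\operatorname{codim}Y\ \ge\ \operatorname{codim}_W(Y\cap W). \tag{10}$$

The empty set has infinite codimension.

The proof of the lemma is by induction on $L$. For $L=1$, $\rho$ is the identity and $\Sigma_1$ is empty. For $L\ge2$, write $K$ in blocks labelled by the states $s,t=1,\dots,q$ of the first site:

$$K_{ss}=K_s\equiv K'+g_s,\qquad K_{st}=b_{st}\quad(s\ne t). \tag{11}$$

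Here $K'\in\mathcal L_{L-1}^{\mathbb C}$ acts on sites $2,\dots,L$, while $g_s$ and $b_{st}$ act on site 2. These matrices are unconstrained, except that $g_s=g_s^T$ and $b_{ts}=b_{st}^T$ when $\beta=1$. The map $(K',g,b)\mapsto K$ is linear and onto, so we may compute codimensions in the variables $(K',g,b)$. We write $\rho'$ for the partial trace of the shorter chain onto site 2.

*Step 1: weakening the off-diagonal blocks.* We use the classical deformation to the normal cone [21]. Let $Y$ be an irreducible component of $\Sigma_L$ in these variables. The Zariski closure of

$$\{(K',g,b,\epsilon):\ \epsilon\ne0,\ (K',g,\epsilon b)\in Y\}$$

is irreducible, of dimension $\dim Y+1$. Its section $Y_0$ at $\epsilon=0$ contains the origin, so $\dim Y_0\ge\dim Y$ by (a). It suffices to show that $\operatorname{codim}Y_0\ge(q+1)/2$.

By (b), each point $(K',g,b)\in Y_0$ is the limit of a sequence with $\epsilon_\nu\neq0$. Choose operators $X^{(\nu)}$ of unit norm as in (9), and pass to a subsequence converging to $X\ne0$. The blocks of the limit satisfy

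$$X_{st}\in\mathcal X_{st}\equiv\{M:\ K_sM=MK_t=0\}.$$

Let $j_s=\dim\ker K_s$ and $S=\{s:j_s>0\}$. Then $\dim\mathcal X_{st}=j_sj_t$, and $X_{st}=0$ unless $s,t\in S$.

For $t\notin S$ and large $\nu$, the $(t,u)$ block of $K^{(\nu)}X^{(\nu)}=0$ reads

$$X^{(\nu)}_{tu}=-\epsilon_\nu\,\big(K^{(\nu)}_t\big)^{-1}\sum_{s\ne t}b^{(\nu)}_{ts}X^{(\nu)}_{su}.$$

The trace of the left side is an entry of $\rho(X^{(\nu)})$, and so it vanishes. Dividing by $\epsilon_\nu$ and taking the limit, we find

$$\sum_{s\in S}\mathrm{Tr}\big(K_t^{-1}b_{ts}X_{su}\big)=0\qquad(t\notin S). \tag{12}$$

In the same way, $X^{(\nu)}K^{(\nu)}=0$ gives

$$\sum_{s\in S}\mathrm{Tr}\big(X_{us}b_{st}K_t^{-1}\big)=0\qquad(t\notin S). \tag{13}$$

*Step 2: using the shorter chain.* Let $\Gamma$ be the set of pairs $(K,\gamma)$, with $K\in\mathcal L_{L-1}^{\mathbb C}$ and $\gamma$ in the same space as the $g_s$, for which

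$$KM=M(K+\gamma)=0\quad\text{and}\quad\rho'(M)=0\quad\text{for some }M\ne0 .$$

It is a closed algebraic cone, and its section at $\gamma=0$ is $\Sigma_{L-1}$. By (10) and the induction hypothesis, $\operatorname{codim}\Gamma\ge(q+1)/2$.

Call a point $(K',g,b)$ exceptional if $K_s\in\Sigma_{L-1}$ for some $s$, or if $(K_s,K_t-K_s)\in\Gamma$ for some $s\ne t$. These are preimages under linear surjections, so the exceptional points have codimension at least $(q+1)/2$. We may discard them. At all remaining points,

$$\rho'\ \text{is injective on every }\mathcal X_{st}. \tag{14}$$

*Step 3: the cost of the kernels.* Fix the integers $j_s$, for which there are finitely many choices. The matrices of corank $j$ form a manifold of codimension

$$d(j)=j^2\quad(\beta=2),\qquad d(j)=\tfrac12j(j+1)\quad(\beta=1),$$

among all complex matrices or complex symmetric matrices respectively. Under the trace pairing, the annihilator of its tangent space at $K_s$ is $\mathcal X_{ss}$, or the symmetric part of $\mathcal X_{ss}$ when $\beta=1$.

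By (14), no nonzero element of this annihilator is orthogonal to all variations of $g_s$. At fixed $K'$, the map $g_s\mapsto K_s$ is therefore transversal to the manifold. The $g_s$ are independent variables. Hence the admissible values of $(K',(g_s)_{s\in S})$ have codimension at least

$$d=\sum_{s\in S}d(j_s). \tag{15}$$

*Step 4: the cost of invisibility.* Among the indices that label a nonzero block row or a nonzero block column of $X$, choose $u$ with the smallest $j_u$. Suppose that column $u$ is nonzero. The case of a row is identical, with (13) in place of (12).

The column $z=(X_{su})_{s\in S}$ lies in the sum of the spaces $\mathcal X_{su}$ with $j_s\ge j_u$. Up to a scalar factor, it thus depends on at most $\sum_{s\in S}j_s^2-1$ parameters.

Fix $K'$, $(g_s)_{s\in S}$ and $z$. For each $t\notin S$, Eq. (12) is a rational equation in $g_t$ and $(b_{ts})_{s\in S}$. Different values of $t$ involve disjoint sets of free variables, also when $\beta=1$.

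None of these equations is an identity. To see this, put $g_t=\lambda1$, multiply (12) by $\lambda$, and let $\lambda\to\infty$. The left side tends to

$$\sum_{s\in S}\mathrm{Tr}\big[b_{ts}\,\rho'(X_{su})\big],$$

which is a nonzero linear form in the $b_{ts}$ by (14). The equations therefore impose $q-|S|$ independent conditions.

Now let $K'$, $(g_s)_{s\in S}$ and $z$ vary, and then forget $z$. By (c), the resulting set of points $(K',g,b)$ has codimension at least

$$d+(q-|S|)-\Big(\sum_{s\in S}j_s^2-1\Big)\ \ge\ q+1-d. \tag{16}$$

The inequality uses $j^2+1\le2d(j)$, which holds for $j\ge1$ in both classes.

Combining (15) and (16), each of the finitely many non-exceptional pieces of $Y_0$ has codimension at least

$$\max(d,\ q+1-d)\ \ge\ (q+1)/2.$$

This proves the lemma. ∎

We now return to real couplings. Define $\Sigma\subset\mathcal M^{\mathbb C}$ by the same condition as in (9). By (10) and the lemma,

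$$\operatorname{codim}\Sigma\ge(q+1)/2>m+1.$$

The real algebraic set $\Sigma\cap\mathcal M$ has real dimension at most the complex dimension of $\Sigma$. Consequently

$$(\Sigma\cap\mathcal M)+\operatorname{span}_{\mathbb R}(1,V_1,\dots,V_m)$$

has dimension less than $\dim\mathcal M$ and is a null set. For $H_0$ outside it, $H(x)-e\notin\Sigma$ for all real $x$ and $e$.

Suppose that $K\in\mathcal M\setminus\Sigma$ has a kernel of dimension $n$. The compressions to this kernel of the first-site operators of the class span all $n\times n$ matrices of the class. Otherwise a nonzero $X$ of the class, supported on the kernel, would be orthogonal to all of them. It would satisfy $\rho(X)=0$, contrary to $K\notin\Sigma$.

The tangent space to the manifold of corank-$n$ matrices consists of the matrices with zero compression. Thus the map $(H_0,x,e)\mapsto H(x)-e$ is transversal to this manifold wherever it avoids $\Sigma$.

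The parametric transversality theorem [22] states that, if a smooth family of maps is jointly transversal to a submanifold, then almost every member of the family is transversal to it. We apply it with $H_0$ as the parameter, for each $n$. For almost every $H_0$, the map $(x,e)\mapsto H(x)-e$ is then transversal everywhere. This is statement (i), and the theorem is proved. ∎

**Applications to quantum systems.**

For a chain of $N$ spins $1/2$, group the spins into sites of $\ell$ spins, leaving the remainder in the last site. The theorem applies as soon as $2^\ell\ge2m+2$ and $\mathcal M$ contains all terms of the class on $2\ell$ consecutive spins. At fixed $m$, this range does not depend on $N$. Since the exceptional $H_0$ form a null set, any given Hamiltonian in $\mathcal M$ becomes admissible after an arbitrarily weak local change.

Our first example is a random field on a single spin,

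$$H(x)=H_0+x\cdot\vec\sigma_r ,\qquad x\in\mathbb R^3 . \tag{17}$$

We take $x$ Gaussian, with any nonzero variance, and $H_0$ Hermitian, with terms on at most six consecutive spins. Then $m=3$ and $q=8$. As in the numerical tests of Ref. [4], we look at the middle of the spectrum: $i=D/2$ and $j=i+1$, with $D=2^N$.

This pair can always close. Weyl's inequality gives $w\ge2(|x|-\|H_0\|)$, which is the boundedness condition. A crossing is forced by the standard Chern-number argument [23,18]. On a sphere $|x|>\|H_0\|$, we can switch off $H_0$ without closing the middle gap. The bundle of the lowest $D/2$ states therefore has Chern number $\pm D/2$, like $D/2$ copies of a free spin. If the gap were open throughout the ball, the bundle would extend to the ball and would be trivial.

It follows that, **for every $N$ and almost every such $H_0$, relation (6) holds for every observable, with no further hypothesis.**

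The common limiting distribution is explicit. By (i), the crossings $x_\alpha$ of this pair are twofold and isolated, and hence finite in number. At each one, write $h=\vec h\cdot\vec\sigma$ and let $J_\alpha=\partial\vec h/\partial x$. Let $2R_\alpha$ be the difference between the eigenvalues of $A$ compressed to the degenerate eigenspace.

By (8), $\mu$ selects $x_\alpha$ with probability $\pi_\alpha\propto p(x_\alpha)/|\det J_\alpha|$ and then takes a Haar-random basis of that eigenspace. The vector $(A_-,\mathrm{Re}\,A_{ij},\mathrm{Im}\,A_{ij})$ is then uniform on a sphere of radius $R_\alpha$. Each of its components has the limiting density

$$P_0(z)=\sum_\alpha\frac{\pi_\alpha}{2R_\alpha}\,\mathbf 1\{|z|\le R_\alpha\}, \tag{18}$$

where a term with $R_\alpha=0$ is read as $\pi_\alpha\delta(z)$. The relation thus holds with a distribution that is not Gaussian.

Next we allow disorder on every site. Take the Heisenberg ring with random longitudinal fields, the spin model of Ref. [4], so that $m=N$ and $\beta=1$. Let $p$ be Lipschitz with compact support. Add a fixed real symmetric interaction of range $2\lceil\log_2(2N+2)\rceil$, as weak as we like. For almost every such interaction, Eqs. (4)–(6) hold for every cluster that can close.

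With random vector fields we have $m=3N$ and $\beta=2$, and the required range is $2\lceil\log_2(6N+2)\rceil$. If $p>0$ on the ball $|x|\le\|H_0\|$, the middle pair does close, by the previous argument applied to the field on one spin. The disorder may be arbitrarily strong. In these ensembles, therefore, a violation of (2) at strong disorder, of the kind seen in Ref. [4], disappears when the histogram is restricted to sufficiently small gaps.

The theorem also has content for every $k$. Take $q$ large enough, and let the $V_a$ span the traceless matrices of the class on $k$ states of the first site. Choose $H_0$ with that site decoupled and those $k$ states degenerate, and with no other coincidence of energies. There are then transversal $k$-fold degeneracies at $x=0$. By the implicit function theorem, they persist for an open set of interacting $H_0$. If $p$ has compact support and $p(0)>0$, the full $k\times k$ invariance holds for almost all $H_0$ sufficiently close to the decoupled one.

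Finally, neither genericity nor the restriction to small gaps can simply be dropped. In a classical Ising chain with random longitudinal fields, all off-diagonal elements of $\sigma^z_r$ vanish. Two configurations differ in at least one spin, so $\sum_r|(\sigma_r^z)_-|\ge1$, and (2) fails for some spin at every gap. The spectrum is almost surely simple. By continuity, the distributions taken without conditioning on the gap remain different for all nearby $H_0$, including the generic ones.

*Conclusions.* For generic local Hamiltonians with local randomness, rotational invariance of nearby eigenstates holds with an error that vanishes linearly with the energy difference. It holds for every length, every observable and every cluster that can close, in both the orthogonal and the unitary class. It has the same origin as level repulsion, since both come from the single integral (8). What distinguishes an ergodic system is then the range of energies over which the invariance persists.

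We have not bounded this range uniformly in the system size. The hypothesis of Ref. [4] at typical spacings in the thermodynamic limit is therefore not proved here. The condition $q\ge2m+2$ also leaves out strictly nearest-neighbour spin-$1/2$ chains, and we have not treated sectors of a conserved charge, the SYK model or Floquet circuits.

**References**

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991).

[2] M. Srednicki, J. Phys. A **32**, 1163 (1999).

[3] L. D'Alessio, Y. Kafri, A. Polkovnikov and M. Rigol, Adv. Phys. **65**, 239 (2016).

[4] L. Foini and J. Kurchan, Phys. Rev. Lett. **123**, 260601 (2019); arXiv:1906.01522.

[5] E. Vallini, L. Foini and S. Pappalardi, arXiv:2511.23217.

[6] D. Iannotti and E. Vallini, arXiv:2609.30385.

[7] A. I. Abdalla, G. Di Ubaldo and E. Tabor, arXiv:2611.00197.

[8] J. Wang, J. Richter, M. H. Lamann, R. Steinigeweg, J. Gemmer and A. Dymarsky, arXiv:2310.20264.

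[9] P. Bourgade and H.-T. Yau, Commun. Math. Phys. **350**, 231 (2017).

[10] J. Marcinek and H.-T. Yau, arXiv:2005.08425.

[11] G. Cipolloni, L. Erdős and J. Henheik, arXiv:2607.02446.

[12] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929).

[13] M. V. Berry and M. Wilkinson, Proc. R. Soc. Lond. A **392**, 15 (1984).

[14] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972); Y. Colin de Verdière, Comment. Math. Helv. **63**, 184 (1988).

[15] G. Pintér, G. Frank, D. Varjas and A. Pályi, arXiv:2407.10478.

[16] J. P. Keating, N. Linden and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).

[17] Y. Huang, arXiv:2104.02053.

[18] G. Frank *et al.*, Phys. Rev. B **101**, 245409 (2020).

[19] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004), Ch. 3.

[20] D. Mumford, *Algebraic Geometry I: Complex Projective Varieties* (Springer, 1976), Chs. 2–3.

[21] W. Fulton, *Intersection Theory*, 2nd ed. (Springer, 1998), Ch. 5.

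[22] V. Guillemin and A. Pollack, *Differential Topology* (Prentice-Hall, 1974), Ch. 2.

[23] B. Simon, Phys. Rev. Lett. **51**, 2167 (1983).
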